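\documentclass[prl,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\nb}{n_{\mathrm b}}
\newcommand{\bn}{\bar n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Heisenberg-Scaling Sagnac Interferometry Using Phase-Diffusing Bright Matter-Wave Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the attractive Lieb--Liniger model, with no mean-field or few-mode approximation, to study an $N$-atom bright soliton split and recombined on narrow barriers in a rotating ring. In the high-velocity limit, the atom-number parity of the dark port has a fringe that is exactly independent of the interactions, so quantum phase diffusion costs no sensitivity. If the solitons make a second lap, phase diffusion becomes a resource. We prove that the Fisher information for the Sagnac phase can then exceed $N^2/5$ at large $N$, compared with at most $4N$ for independent atoms.
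\end{abstract}

\maketitle

Attractive interactions in a tightly guided Bose--Einstein condensate can balance dispersion and bind the atoms into a bright matter-wave soliton~\cite{khaykovich,strecker,cornish}. Such a wave packet keeps its shape over long distances, which recommends it for guided interferometry~\cite{mcdonald}. Underlying the mean-field soliton is the many-body bound state of the one-dimensional Bose gas with contact attraction~\cite{lieb,mcguire,calogero}. Its energy depends nonlinearly on atom number, so a soliton of uncertain number gradually loses its phase~\cite{lai}. This phase diffusion is caused by the very interaction that holds the soliton together.

A narrow barrier acts on a fast soliton as a beam splitter~\cite{holmer,wales}. Helm, Cornish, and Gardiner~\cite{helm} placed $\nb=1$ or $2$ barriers in a ring and showed that, at high velocity, the mean-field output populations $[1\pm(-1)^{\nb}\cos\delta]/2$ measure the Sagnac phase $\delta$. Sampling center-of-mass (CoM) fluctuations, they found a sharp response for $N\gtrsim1000$. Number fluctuations are a more serious obstacle~\cite{martin}. Using truncated Wigner simulations and a two-mode model, Haine~\cite{haine} showed that they leave the device far less sensitive than one using non-interacting atoms. His two-lap ``pre-twisting'' sequence recovers only part of the loss. He concluded that minimal interactions are preferable, and left open whether the nonclassical states made by soliton dynamics can enhance an interferometer that is itself subject to phase diffusion. Other proposals for beating shot noise use separately squeezed solitons~\cite{martin}, slow solitons that remain unbroken~\cite{weiss,gertjerenken,naldesi}, a two-mode ansatz~\cite{tsarev}, or ring condensates without solitons~\cite{raghav}.

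We answer Haine's question affirmatively, for fast solitons in the geometry of~\cite{helm}. Our scheme differs from pre-twisting in two ways. Firstly, we record only whether the number of atoms in one port is even or odd. Secondly, our second lap makes use of the phase diffusion instead of reversing it. Parity readout~\cite{bollinger} is known to be optimal for symmetric states~\cite{seshadreesan,nolan,frerot}, and one-axis twisting~\cite{kitagawa} is known to give Heisenberg scaling in a two-mode system~\cite{pezze}. Solitons, however, are not two-mode systems. Splitting excites their internal modes, and their centers drift apart on the same time scale as their phases diffuse. Our main result is a proof that Heisenberg scaling survives both effects. The apparatus is that of~\cite{helm}, including the atom-resolved counting~\cite{hume} envisaged there. The only change is that the soliton is prepared at half the interaction strength of the ring, e.g., in a trap with half the transverse frequency. Each arm then receives a pulse of the correct mean-field soliton shape, as was also assumed in~\cite{haine}.

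We consider $N$ bosons on a ring of circumference $L$ rotating at angular frequency $\Omega$. We use soliton units, in which $\hbar$ and the atomic mass are $1$ and the incident soliton is prepared with coupling strength $1/N$. In the rotating frame,
\begin{equation}
\begin{split}
H={}&\sum_{j}\Big[\tfrac12(p_j-\Gamma)^2+v\sum_{x_{\mathrm B}}\delta(x_j-x_{\mathrm B})\Big]\\
&-\kappa\sum_{i<j}\delta(x_i-x_j),
\end{split}
\label{H}
\end{equation}
where $\Gamma=\Omega L/2\pi$. There is a barrier at $x_{\mathrm B}=0$ and, if $\nb=2$, another at $L/2$. The soliton is released just ahead of the first barrier with speed $v$. The barrier strength is also $v$, giving transmission and reflection amplitudes $t_0=1/(1+i)$ and $r_0=-it_0$. We call the flight between successive barrier encounters a lap. It lasts $T=L/\nb v$ and produces the Sagnac phase $\delta=2\Gamma L/\nb$.

Like the analytical fringe of~\cite{helm}, our results concern fast collisions: we let $v\to\infty$ at fixed $N$, $\kappa$, $T$, and $\delta$. Each atom is then described by its arm, $a$ or $b$ for motion in the positive or negative direction, and by its distance $s$ ahead of a point moving along that arm at speed $v$. Treat the arm as a pseudospin, with $\sigma_z=+1$ for $a$, and let $\mathbf J=\sum_j\boldsymbol\sigma_j/2$. Up to global phases, a barrier and a lap act as
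\begin{equation}
B=e^{-i\pi J_x/2},\qquad U=e^{i\delta J_z}V,\qquad V=e^{-iTH_2}.
\label{BU}
\end{equation}
Here $H_2$ contains the kinetic energy in the coordinates $s_j$ and the interactions $-\kappa\delta(s_i-s_j)$ between atoms in the same arm. We derive Eq.~(\ref{BU}) from Eq.~(\ref{H}) below. It retains every spatial mode.

We first consider one lap. For a unit vector $\mathbf e$ in the $xy$ plane, define $\Pi_{\mathbf e}=\bigotimes_j\mathbf e\cdot\boldsymbol\sigma_j$. This operator exchanges the arms, up to phases depending only on their populations. Hence it commutes with $V$ and anticommutes with $J_z$. All atoms start in arm $a$, so after the first barrier the state $\psi_0$ has every pseudospin along $-y$, and $\Pi_{-y}\psi_0=\psi_0$. Since $B^\dagger(-1)^{N_a}B=\Pi_{-y}$, the mean parity of the output population $N_a$ is
\begin{equation}
\begin{split}
C_1(\delta)&=\langle\psi_0|U^\dagger\Pi_{-y}U|\psi_0\rangle\\
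&=\langle\psi_0|e^{-2i\delta J_z}|\psi_0\rangle=\cos^N\delta .
\end{split}
\label{C1}
\end{equation}
This holds for any $\kappa$, any $T$, and any spatial state of the input, pure or mixed. At $\delta=0$ interactions do populate the dark port $a$, but only with pairs of atoms, as in a nonlinear fiber loop~\cite{shirasaki}. A two-valued outcome with mean $C$ has Fisher information $C'^2/(1-C^2)$, the inverse of the attainable phase variance per shot. For Eq.~(\ref{C1}) this tends to $N$ as $\delta\to0$, which equals the quantum Fisher information $4\operatorname{Var}J_z$~\cite{braunstein}. Parity readout therefore restores the shot-noise limit at every interrogation time.

Now operate at mid-fringe, $\delta=\pi/2+\eta$, and leave the solitons in the ring for two laps. The offset can be supplied by a known rotation. Let
\begin{equation}
\psi=Ve^{i\pi J_z/2}\psi_0,\qquad \cV=4\|J_y\psi\|^2 ,
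\end{equation}
so that $\psi$ is the state at the end of the first lap when $\eta=0$. It satisfies $\Pi_{-x}\psi=\psi$. The output state is
$Be^{i\pi J_z/2}Ve^{i\eta J_z}Be^{i\eta J_z}\psi$,
and the dark port is now $b$. Conjugation by $Be^{i\pi J_z/2}$ turns $(-1)^{N_b}$ into $\Pi_{-x}$, which commutes with both $V$ and $B$. Moving it to the right as in Eq.~(\ref{C1}), and using $B^\dagger J_zB=J_y$, gives the exact fringe
\begin{equation}
C_2(\eta)=\langle\psi|e^{-i\eta J_z}e^{-2i\eta J_y}e^{-i\eta J_z}|\psi\rangle .
\label{C2}
\end{equation}
The dynamics of the second lap have dropped out entirely. Conjugation by $\Pi_{-x}$ shows that $C_2$ is even, and its $k$th derivative is at most $(2N)^k$ in modulus. Thus
\begin{equation}
\begin{split}
C_2&=1-\tfrac12\cF\eta^2+O(N^4\eta^4),\\
\cF&=4\|(J_y+J_z)\psi\|^2\ge\big(\sqrt{\cV}-\sqrt N\big)^2 ,
\end{split}
\label{F}
\end{equation}
where we used $\|J_z\psi\|=\sqrt N/2$. The Fisher information of the parity tends to $\cF$ as $\eta\to0$. This is again the quantum Fisher information of the output state.

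The quantity $\cV$ is the variance of $N_a-N_b$ in the usual one-lap interferometer at mid-fringe. The slope of that signal is at most $N$, so population readout has error $(\Delta\delta)^2\ge\cV/N^2$. The noise that spoils one lap is therefore the gain of two. Our main result bounds it from below. Let $\kappa=2/N$, and let the input be the exact $N$-atom bound state for coupling $1/N$, with any CoM state. If $T\to\infty$ with $\tau=T/\sqrt N\le4$, then
\begin{equation}
\begin{split}
&\cV,\ \cF\ \ge\ [1-o(1)]\,K(\tau)N^2,\\
&K(\tau)=\frac{\sqrt{3e/8}}{\pi}\big(1-e^{-\tau^2/4}\big)\sqrt{1-\frac{\tau^2}{2\pi^2}}\,.
\end{split}
\label{main}
\end{equation}
In particular $K(3)\approx0.212$, so $\cF>N^2/5$ for $T=3\sqrt N$ and large $N$. For $1\ll T\ll\sqrt N$ the bound is approximately $0.08NT^2$. Over two laps, independent atoms allow at most $4N$, and no state allows more than $4N^2$.

To prove Eq.~(\ref{main}) we need some properties of quantum solitons. The $n$-atom bound state for coupling $\kappa$, normalized at fixed CoM position $X$, is~\cite{mcguire}
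\begin{equation}
\Phi_n=Z_n(\kappa)^{-1/2}\exp\Big(-\frac\kappa2\sum_{i<j}|s_i-s_j|\Big),
\end{equation}
with energy $-\kappa^2n(n^2-1)/24$. In terms of the gaps $d_j$ between neighboring atoms, $\sum_{i<j}|s_i-s_j|=\sum_jj(n-j)d_j$. Under $\Phi_n^2$ the gaps are therefore independent exponential variables with rates $\kappa j(n-j)$. This gives the classical results~\cite{rybicki,calogero}
\begin{gather}
Z_n(\kappa)=\frac{n^2}{\kappa^{n-1}n!},\qquad \langle|s_1-s_2|\rangle=\frac{2}{\kappa n},
\label{Z}\\
\langle e^{ik(s_1-X)}\rangle=\prod_{j=1}^{n-1}\Big[1+\frac{k^2}{(\kappa nj)^2}\Big]^{-1}.
\label{char}
\end{gather}
To check Eq.~(\ref{char}), note that the $l$th atom from the left is displaced from $X$ by $[\sum_{j<l}jd_j-\sum_{j\ge l}(n-j)d_j]/n$. With $u=ik/\kappa n$, its characteristic function is the right side of Eq.~(\ref{char}) times $\prod_{j\le n-l}(1-u/j)\prod_{j<l}(1+u/j)$. The sum of these factors over $l$ is the coefficient of $y^{n-1}$ in $(1-y)^{u-1}(1-y)^{-u-1}$, which is $n$.

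The total CoM separates from $H_2$ and commutes with $\mathbf J$, so we work in relative coordinates. All changes of such coordinates below have unit Jacobian. Write $\Psi$ for the incident bound state, and from now on let $\Phi_n$ refer to $\kappa=2/N$. Put
\begin{equation*}
\bn=N-n,\quad z=\frac{n-\bn}{\sqrt N},\quad b_n=2^{-N}\binom Nn .
\end{equation*}
Let $H^{(n)}$ be $H_2$ with atoms $1,\dots,n$ in arm $a$ and the rest in arm $b$. Let $S_n$ be the projector that symmetrizes within each of these two groups. The corresponding component of $\psi$ is, up to a global phase, $(-1)^{\bn}2^{-N/2}\Psi_n$, with $\Psi_n=e^{-iTH^{(n)}}\Psi=S_n\Psi_n$. As $J_y$ moves one atom between the arms,
\begin{equation}
\cV=\sum_nb_n\big\|S_n(n\Psi_{n-1}-\bn\Psi_{n+1})\big\|^2 .
\label{V}
\end{equation}
We will bound each term by projecting on an exact two-soliton state,
\begin{equation}
W_nh=\Phi_n(s_1,\dots,s_n)\,\Phi_{\bn}(s_{n+1},\dots,s_N)\,h(R),
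\end{equation}
where $R$ is the CoM of the first group minus that of the second. The map $W_n$ is an isometry, and
\begin{equation}
\begin{split}
H^{(n)}W_n&=W_n\big(E_n+Np_R^2/2n\bn\big),\\
E_n&=\text{const}-z^2/8 .
\end{split}
\label{E}
\end{equation}
We fix $z_0$ and consider only $|z|\le z_0$; error terms may depend on $z_0$. Three estimates are required. The first two use Jensen's inequality: for positive normalized wave functions, $\langle F,G\rangle\ge\exp\langle\ln(F/G)\rangle$, with the average taken over $G^2$.

The first estimate detaches one atom from a soliton. Let $\xi$ be the position of atom $n$ relative to the CoM $X'$ of the other $n-1$. Set $\lambda=\kappa(n-1)$ and $\varphi_\lambda(\xi)=\tfrac12\sqrt\lambda\sech(\lambda\xi/2)$. With $G=\Phi_{n-1}\varphi_\lambda$, Eq.~(\ref{Z}) gives
\begin{equation*}
\begin{split}
\langle\ln(\Phi_n/G)\rangle={}&\tfrac12\ln[\lambda(1-1/n)]-\langle\ln\varphi_\lambda\rangle\\
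&-\tfrac12\lambda\langle|\xi-(s_1-X')|\rangle .
\end{split}
\end{equation*}
The density $\varphi_\lambda^2$ is logistic. Its entropy is $2-\ln\lambda$, two independent samples have mean distance $2/\lambda$, and its characteristic function is $\prod_{j\ge1}[1+k^2/(\lambda j)^2]^{-1}$. By Eq.~(\ref{char}), adding an independent zero-mean variable to $s_1-X'$ turns it into such a sample. Convexity then gives $\langle|\xi-(s_1-X')|\rangle\le2/\lambda$, and so $\langle\Phi_n,G\rangle\ge\sqrt{1-1/n}$. For $n=N/2+O(\sqrt N)$ we have $\lambda=1+O(N^{-1/2})$. Writing $\varphi=\varphi_1$, we obtain
\begin{equation}
\|\Phi_n-\Phi_{n-1}\varphi(\xi)\|=O(N^{-1/2}).
\label{one}
\end{equation}

The second estimate shows that splitting leaves two unexcited solitons with finite probability. Let $f>0$, with $f^2$ the centered Gaussian density of variance $w^2=4\pi^2/3N$, and define $\alpha_n=\langle W_nf,\Psi\rangle>0$. With $\varsigma_j=\pm1$ labeling the arm of atom $j$,
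\begin{equation*}
\begin{split}
2\ln\frac{W_nf}{\Psi}={}&\ln\frac{Z_N(1/N)}{Z_n(2/N)Z_{\bn}(2/N)}+\ln f^2(R)\\
&-\frac1N\sum_{i<j}\varsigma_i\varsigma_j|s_i-s_j| .
\end{split}
\end{equation*}
We average this over $\Psi^2$. By Eq.~(\ref{Z}) and Stirling's formula, the ratio of normalizations is
\begin{equation*}
\frac{N^3}{4n^2\bn^2b_n}=[1+o(1)]\sqrt{8\pi/N}\,e^{z^2/2}.
\end{equation*}
Permutation symmetry gives $\langle R^2\rangle=N^2\langle(s_1-X)^2\rangle/[n\bn(N-1)]$, and $\langle(s_1-X)^2\rangle\to\pi^2/3$ by Eq.~(\ref{char}). The second term thus averages to $-\tfrac12\ln(2\pi ew^2)+o(1)$. Since $\sum_{i<j}\varsigma_i\varsigma_j=N(z^2-1)/2$ and $\langle|s_1-s_2|\rangle=2$, the last term averages to $1-z^2$. Jensen's inequality yields
\begin{equation}
\alpha_n^2\ge[1-o(1)]\frac{\sqrt{3e}}{\pi}\,e^{-z^2/2}.
\label{two}
\end{equation}

The third estimate transfers an atom from one soliton to the other. Define the mode overlap
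$\cO(R)=\int\varphi(\xi)\varphi(\xi-R)\,d\xi=(R/2)/\sinh(R/2)$,
and put $\epsilon=\|h\|/\sqrt N+\|h'\|/N$. We claim that
\begin{equation}
\|S_{n\pm1}W_nh-W_{n\pm1}(\cO h)\|=O(\epsilon).
\label{three}
\end{equation}
By symmetry between the arms it suffices to take the lower sign. Let $X_a$ and $X_b$ be the CoMs of atoms $1,\dots,n-1$ and $n+1,\dots,N$. Set $\rho=X_a-X_b$ and $\zeta=s_n-X_b$. Then $R=\rho+(\zeta-\rho)/n$ in $W_n$, while $R=\rho-\zeta/(\bn+1)$ in $W_{n-1}$. In each state, apply Eq.~(\ref{one}) to the soliton containing atom $n$, and then replace $R$ by $\rho$. These steps cost $O(\|h\|/\sqrt N)$ and $O((\|h\|+\|h'\|)/N)$ in norm. Up to $O(\epsilon)$, the difference $W_nh-W_{n-1}(\cO h)$ therefore equals
\begin{equation*}
\begin{split}
Y&=\Phi_{n-1}\Phi_{\bn}\,h(\rho)\,u_\rho(\zeta),\\
u_\rho(\zeta)&=\varphi(\zeta-\rho)-\cO(\rho)\varphi(\zeta).
\end{split}
\end{equation*}
Note that $u_\rho\perp\varphi$ and $\|u_\rho\|\le1$. Since $S_{n-1}$ leaves $W_{n-1}(\cO h)$ unchanged, we need only bound
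\begin{equation*}
\|S_{n-1}Y\|^2=\frac{\|Y\|^2+\bn\langle Y,\cT Y\rangle}{\bn+1},
\end{equation*}
where $\cT$ exchanges atoms $n$ and $N$. Let $\zeta_1$ and $\zeta_2$ be the positions of these two atoms relative to the CoM of atoms $n+1,\dots,N-1$. Let $Q_1$ and $Q_2$ project onto functions orthogonal to $\varphi$ in $\zeta_1$ and in $\zeta_2$, with all other atoms held fixed. They commute, and $\cT Q_1=Q_2\cT$. We have $\zeta=\zeta_1-\zeta_2/\bn$, and $\zeta_2$ has bounded second moment by Eq.~(\ref{char}). Hence $u_\rho\perp\varphi$ implies $\|(1-Q_1)Y\|=O(\|h\|/N)$. Next apply Eq.~(\ref{one}) to atom $N$, and drop the shifts $\zeta_2/\bn$ from $\zeta$ and $\rho$. The result depends on $\zeta_2$ only through a factor $\varphi(\zeta_2)$, so $\|Q_2Y\|=O(\epsilon)$. It follows that
\begin{equation*}
\langle Y,\cT Y\rangle=\langle Q_1Q_2Y,\cT Q_1Q_2Y\rangle+O(\|h\|^2/N)=O(\epsilon^2),
\end{equation*}
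which proves Eq.~(\ref{three}).

We can now bound $\cV$. Let $f_T=e^{-2iTp_R^2/N}f$ and choose $h=f_T/\cO$. The density $|f_T|^2$ is Gaussian with variance $w_T^2=w^2+3\tau^2/\pi^2$, and $|f_T'|=|Rf_T|/2ww_T$. Using $\cO^{-2}\le e^{R^2/12}$ and $\tau\le4$, we find
\begin{equation}
\|h\|^2\le\Big(1-\frac{\tau^2}{2\pi^2}\Big)^{-1/2}+o(1),\quad \|h'\|=O(\sqrt N),
\label{h}
\end{equation}
so $\epsilon=O(N^{-1/2})$. The coefficient of $p_R^2$ in Eq.~(\ref{E}) is $2/N+O(N^{-2})$, and $\|f''\|=O(N)$. Therefore $W_{n\pm1}f_T$ equals $e^{iT(E_{n\pm1}-H^{(n\pm1)})}W_{n\pm1}f$ up to $O(T/N)=O(N^{-1/2})$. Together with Eq.~(\ref{three}) and $S_{n\pm1}\Psi_{n\pm1}=\Psi_{n\pm1}$, this gives
\begin{equation}
\langle W_nh,\Psi_{n\pm1}\rangle=e^{-iTE_{n\pm1}}\alpha_{n\pm1}+O(N^{-1/2}).
\end{equation}
Nothing has been assumed here about the evolution of the excited part of $\Psi_{n\pm1}$. The two phases differ by $z\tau$, and $|ce^{i\theta}-c'e^{-i\theta}|\ge(c+c')|\sin\theta|$ for $c,c'>0$. The Cauchy--Schwarz inequality now yields
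\begin{equation*}
\begin{split}
&\|h\|\,\|S_n(n\Psi_{n-1}-\bn\Psi_{n+1})\|\\
&\qquad\ge(n\alpha_{n-1}+\bn\alpha_{n+1})\,|\sin(z\tau/2)|-O(\sqrt N).
\end{split}
\end{equation*}
Insert this and Eq.~(\ref{two}) into Eq.~(\ref{V}), keeping only $|z|\le z_0$. In the $b_n$-weighted root mean square, the first term is of order $N\tau=\sqrt NT$, so the remainder has relative size $O(1/T)$. Under $b_n$ the variable $z$ is asymptotically standard normal. Taking $T\to\infty$ and then $z_0\to\infty$, we obtain
\begin{equation*}
\begin{split}
\frac{\|h\|^2\cV}{N^2}&\ge[1-o(1)]\frac{\sqrt{3e}}{\pi}\int\frac{e^{-z^2}}{\sqrt{2\pi}}\sin^2\frac{z\tau}{2}\,dz\\
&=[1-o(1)]\frac{\sqrt{3e/8}}{\pi}\big(1-e^{-\tau^2/4}\big).
\end{split}
\end{equation*}
With Eq.~(\ref{h}), this is the bound on $\cV$ in Eq.~(\ref{main}). It implies $N/\cV\to0$, so the bound on $\cF$ follows from Eq.~(\ref{F}).

It remains to derive Eq.~(\ref{BU}), at fixed $N$ and $T$. A factor $e^{i\Gamma x}$ per atom removes $\Gamma$ locally and contributes $e^{\pm i\Gamma L/\nb}$ over a lap. This gives $e^{i\delta J_z}$, and we may otherwise set $\Gamma=0$. We place a two-arm wave function $F$, supported in $|s_j|\le D$, on the ring by putting each atom at $x=\pm(vt+s)$ with carrier $e^{iv(vt+s)-iv^2t/2}$. Time is divided into windows of length $O(D/v)$, in which the packets cross a barrier or each other, and the flights between them.

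For a flight, let $\chi=\prod_j\chi_0(s_j/D)$ be a smooth cutoff equal to $1$ near the origin. By Galilean invariance, $\chi e^{-itH_2}F$ placed on the ring solves the Schr\"odinger equation for Eq.~(\ref{H}) up to the source $[H_2,\chi]e^{-itH_2}F$. For $F$ of finite energy this source has norm $O(1/D)$. The part of the state removed by $\chi$ also vanishes as $D\to\infty$, uniformly for $t\le T$.

For a window, take $F$ smooth and compactly supported. Let the envelope of each atom move rigidly, dividing at a barrier with amplitudes $t_0$ and $r_0$. The resulting function is continuous, because $1+r_0=t_0$, and the terms of order $v$ in the jump condition at the barrier cancel. It thus solves the Schr\"odinger equation up to a square-integrable source and $\delta$ layers on the planes $x_j=x_{\mathrm B}$ and $x_i=x_j$, all with amplitudes bounded in $L^2$ uniformly in $v$. The exact solution $\phi$ with the same initial value has $\|\nabla\phi\|=O(v)$ by energy conservation. Its restriction to any such plane then has norm $O(\|\phi\|^{1/2}\|\nabla\phi\|^{1/2})=O(v^{1/2})$. Over the window, the overlap of the two functions changes by only $O(v^{1/2})\,O(D/v)\to0$. All stages are norm preserving, so the restriction to dense classes of $F$ is harmless. Letting $v\to\infty$ and then $D\to\infty$ proves convergence in norm to the sequence given by Eq.~(\ref{BU}), and hence convergence of all counting probabilities.

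Neither parity fringe depends on the CoM state, so the velocity and position fluctuations studied in~\cite{helm} have no effect in this limit. Nor must $N$ be known precisely, since the coupling ratio of $2$ is independent of $N$ and $K>1/5$ throughout $2.4\le\tau\le3.2$. For orientation, $N=1000$ and a soliton time unit of $2$~ms put $\tau=3$ at a lap time of about $0.2$~s. If the parity is misreported with fixed probability $(1-\gamma)/2<1/2$, the Fisher information is still at least $\gamma^2C_2'^2$. By Eq.~(\ref{F}) this remains of order $N^2$ when $\eta$ is a small fixed multiple of $1/N$.

The results also have clear limits. The sensitivity is local, holding for $|\eta|\lesssim1/N$, and the sign of $\eta$ must be fixed by a known offset. We have assumed identical arms and no atom loss, and we do not claim that the constant in Eq.~(\ref{main}) is sharp. The limit $v\to\infty$ is taken before $N\to\infty$, and we have not determined the smallest sufficient velocity. For non-interacting atoms with the same envelope, the momentum dependence of the barrier amplitudes alone sends about $N/12v^2$ atoms into the dark port after one lap. This suggests, but does not prove, that the relevant condition is $v\gg\sqrt N$, well above the velocities simulated in~\cite{helm}.

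In conclusion, we have shown within the full many-body theory that phase diffusion need not limit a fast-soliton Sagnac interferometer. It does degrade population readout, as Haine found: at $\tau=3$, Eq.~(\ref{main}) implies an error of at least $0.46$~rad per shot for all sufficiently large $N$. Under the same conditions, dark-port parity gives exactly $1/\sqrt N$ after one lap and less than $\sqrt5/N$ after two. The attraction that prevents the atoms from dispersing thus also supplies the entanglement needed for Heisenberg scaling.

\begin{thebibliography}{99}
\bibitem{khaykovich} L. Khaykovich \emph{et al.}, Science \textbf{296}, 1290 (2002).
\bibitem{strecker} K. E. Strecker, G. B. Partridge, A. G. Truscott, and R. G. Hulet, Nature \textbf{417}, 150 (2002).
\bibitem{cornish} S. L. Cornish, S. T. Thompson, and C. E. Wieman, Phys. Rev. Lett. \textbf{96}, 170401 (2006).
\bibitem{mcdonald} G. D. McDonald \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 013002 (2014).
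\bibitem{lieb} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{mcguire} J. B. McGuire, J. Math. Phys. \textbf{5}, 622 (1964).
\bibitem{calogero} F. Calogero and A. Degasperis, Phys. Rev. A \textbf{11}, 265 (1975).
\bibitem{lai} Y. Lai and H. A. Haus, Phys. Rev. A \textbf{40}, 844 (1989); \textbf{40}, 854 (1989).
\bibitem{holmer} J. Holmer, J. Marzuola, and M. Zworski, Commun. Math. Phys. \textbf{274}, 187 (2007).
\bibitem{wales} O. J. Wales \emph{et al.}, Commun. Phys. \textbf{3}, 51 (2020).
\bibitem{helm} J. L. Helm, S. L. Cornish, and S. A. Gardiner, Phys. Rev. Lett. \textbf{114}, 134101 (2015).
\bibitem{martin} A. D. Martin and J. Ruostekoski, New J. Phys. \textbf{14}, 043040 (2012).
\bibitem{haine} S. A. Haine, New J. Phys. \textbf{20}, 033009 (2018).
\bibitem{weiss} C. Weiss and Y. Castin, Phys. Rev. Lett. \textbf{102}, 010403 (2009).
\bibitem{gertjerenken} B. Gertjerenken, T. P. Wiles, and C. Weiss, Phys. Rev. A \textbf{94}, 053638 (2016).
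\bibitem{naldesi} P. Naldesi \emph{et al.}, arXiv:1901.09398.
\bibitem{tsarev} D. V. Tsarev, S. M. Arakelian, Y.-L. Chuang, R.-K. Lee, and A. P. Alodjants, arXiv:1801.02437.
\bibitem{raghav} S. Raghav and U. Roy, arXiv:2610.29562.
\bibitem{bollinger} J. J. Bollinger, W. M. Itano, D. J. Wineland, and D. J. Heinzen, Phys. Rev. A \textbf{54}, R4649 (1996).
\bibitem{seshadreesan} S. Kim, K. P. Seshadreesan, J. P. Dowling, and H. Lee, arXiv:1207.0494.
\bibitem{nolan} S. P. Nolan, S. S. Szigeti, and S. A. Haine, Phys. Rev. Lett. \textbf{119}, 193601 (2017).
\bibitem{frerot} I. Fr\'erot and T. Roscilde, arXiv:2407.01025.
\bibitem{kitagawa} M. Kitagawa and M. Ueda, Phys. Rev. A \textbf{47}, 5138 (1993).
\bibitem{pezze} L. Pezz\`e and A. Smerzi, Phys. Rev. Lett. \textbf{102}, 100401 (2009).
\bibitem{hume} D. B. Hume \emph{et al.}, Phys. Rev. Lett. \textbf{111}, 253001 (2013).
\bibitem{shirasaki} M. Shirasaki and H. A. Haus, J. Opt. Soc. Am. B \textbf{7}, 30 (1990).
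\bibitem{braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{rybicki} G. B. Rybicki, Astrophys. Space Sci. \textbf{14}, 56 (1971).
\end{thebibliography}

\end{document}
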